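\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\overline{e}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\Ent}{Ent}

\title{First-order phase transition for saturated interactions:\\ a proof by optimal volumes}
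\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dereudre and Renaud-Chan proved that a Gibbs point process with a saturated interaction satisfying a Peierls condition has a first-order phase transition at low temperature. We give an elementary proof of their theorem, under the same assumptions. It uses no cluster expansion, no truncated weights and no induction on contours. We work in a finite volume that maximises the pressure penalised by the perimeter. In such a volume the Peierls estimate holds by maximality, and an entropy inequality shows that the maximum does not exceed the true pressure. The transition then follows from convexity.
\end{abstract}

\section{Introduction}

A Gibbs point process describes particles in $\R^d$ whose law is obtained by weighting a Poisson process of activity $z$ with the factor $e^{-\beta H}$, where $H$ is an energy and $\beta$ an inverse temperature. In infinite volume this prescription takes the form of the Dobrushin--Lanford--Ruelle (DLR) equations. For many interactions their solution is unique at small activity; see \cite{RuelleBook} and, for recent progress, \cite{GJMPPS}. At a first-order phase transition, on the contrary, the derivative of the pressure jumps and solutions with different intensities coexist.

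Such transitions are established for few continuum systems of identical particles. The model of Widom and Rowlinson \cite{WR} was treated in \cite{RuelleWR,CCK} by means of a hidden symmetry. Kac interactions were treated in \cite{LMP}, and a transition for a specially constructed pair potential is announced in \cite{OpenAI}. Dereudre and Renaud-Chan obtained a transition for the Quermass model \cite{DRCQuermass}, and then for every saturated interaction that satisfies a Peierls condition \cite[Theorem~1]{DRC}. This last theorem is our subject.

No symmetry relates the two phases, and the proof in \cite{DRC} relies on the theory of Pirogov, Sina\"{\i} and Zahradn\'{\i}k \cite{PS,Zahradnik}, presented in \cite[Chapter~7]{FV}. The contour weights contain ratios of partition functions. They are truncated, bounded together with their derivatives by induction on the volume, and inserted in a cluster expansion. Recent treatments of other models follow the same scheme \cite{CHP,BHW}. When only coexistence is wanted, the shortest version we know uses a sharp cut-off and a continuity argument, as in \cite{LMP,Presutti}. It still requires a bulk-plus-surface estimate for the truncated models, obtained from an expansion or from decay of correlations, and an induction to remove the cut-off.

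In this paper we dispense with all these steps. The probability of a contour is a quotient of partition functions. To control it, one needs an upper bound on the numerator and a lower bound on the denominator with the same volume term. We choose the boundary condition $\sharp$ and the subset $\Lambda$ of a large box so as to maximise
\[
\frac{\ln Z^\sharp_\Lambda-|\partial\Lambda|}{|\Lambda|}.
\]
Both bounds then hold by definition, so that $\Lambda$ is almost entirely in the phase $\sharp$. By covering space with random pieces of translates of $\Lambda$, we show that the maximum is at most the pressure. At some activity both boundary conditions attain the maximum, and in the limit this gives two supporting lines of the pressure with different slopes.

We have not found this argument in the literature, but its tools are classical. The decomposition into external contours is the starting point of \cite{PS}. Our use of the chain rule for entropy is the usual proof of Shearer's inequality \cite{CGFS}, and the random covering is Matheron's dead leaves model \cite{Matheron}. Deducing a transition from the exclusion of intermediate densities is familiar for reflection positive systems \cite{KS,BK}. Apart from the existence of the pressure, which the statement presupposes, the only result we quote is the compactness criterion of Georgii and Zessin \cite{GZ}. It serves to construct infinite-volume measures and plays no part in the jump of the derivative.

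Section~\ref{sec:def} recalls the setting of \cite{DRC}. The theorem is stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proof}.

\tableofcontents

\section{Definitions and models}\label{sec:def}

\subsection{Setting and notations}

Let $d\ge2$, and let $M$ be a Polish space of marks with a probability measure $\P_M$. We write $\Omega$ for the set of configurations $\omega\subset\R^d\times M$ with finitely many points over each bounded subset of $\R^d$, and $\Omega_f$ for the finite ones. The restriction of $\omega$ to $\Delta\times M$ is $\omega_\Delta$, its cardinality is $N_\Delta(\omega)$, and $N=N_{\R^d}$. The Poisson process on $\Delta\times M$ with intensity $z\,\dd x\otimes\P_M$ has law $\Pi^z_\Delta$. The sign $\oplus$ denotes the Minkowski sum, and $|\cdot|$ the volume or the cardinality.

We give $\Z^d$ its nearest-neighbour edges and put $\Lambda_n=\{-n,\dots,n\}^d$. For $\Lambda\subset\Z^d$, the boundary $\partial\Lambda$ is the set of \emph{edges} with exactly one endpoint in $\Lambda$.

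\subsection{Interaction}

The Hamiltonian is a measurable map $H:\Omega_f\to\R\cup\{+\infty\}$. The local energy in a bounded set $\Delta$ is
\[
H_\Delta(\omega)=\lim_{s\to\infty}\Big(H(\omega_{\Delta\oplus B(0,s)})-H(\omega_{(\Delta\oplus B(0,s))\setminus\Delta})\Big).
\]
The standing assumptions are the following.
\begin{enumerate}[label=($\Hcal$\arabic*),leftmargin=3.5em,itemsep=0pt]
\item\label{H1} $H\ge-C_sN$ for some $C_s\ge0$.
\item\label{H2} $H(\emptyset)<\infty$.
\item\label{H3} A configuration of infinite energy keeps infinite energy when a point is added.
\item\label{H4} $H$ is invariant under the translations of $\R^d$.
\item\label{H5} For some $R>0$, each $H_\Delta(\omega)$ depends only on $\omega_{\Delta\oplus B(0,R)}$.
\end{enumerate}

\subsection{Coarse graining and saturation}

Fix $\delta>0$. The tiles are $T_i=\delta i+[-\delta/2,\delta/2)^d$ for $i\in\Z^d$, and $\widehat\Lambda=\bigcup_{i\in\Lambda}T_i$. The spin $\sigma(\omega,i)$ is $0$ if $\omega_{T_i}=\emptyset$ and $1$ otherwise. The symbol $\sharp$ stands for $0$ or $1$, and $\sharp^*=1-\sharp$.

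We suppose that $H=\sum_{i\in\Z^d}E_i$, where $E_i(\omega)=E_0(\omega-\delta i)$ and $E_0$ is measurable. For some $r,L>0$, $c_s,c_t\ge0$ and $\be,\be_0\in\R$, we require the following.
\begin{enumerate}[label=($\Ecal$\arabic*),leftmargin=3.5em,itemsep=0pt]
\item\label{E1} $E_0(\emptyset)=0$.
\item\label{E2} $E_0(\omega)$ depends only on $\omega_{T_0\oplus B(0,r)}$.
\item\label{E3} $E_0\ge-c_s(1+N_{T_0\oplus B(0,r)})$.
\item\label{E4} $E_0\le c_t(1+N^2_{T_0\oplus B(0,r)})$.
\item\label{E5} (Saturation.) If $\sigma(\omega,\cdot)$ is constant on $\{j:\delta\|j\|\le L\}$, then
\[
E_0(\omega)=\overline E_0(\omega):=\be\,N_{T_0}(\omega)+\be_0\,\sigma(\omega,0).
\]
\end{enumerate}
We put $\overline E_i(\omega)=\overline E_0(\omega-\delta i)$ and call $U_i=E_i-\overline E_i$ the excess energy of the tile $T_i$.

\subsection{Gibbs marked point process}

For a bounded Borel set $\Delta$ and a bounded measurable function $g$ on $\Omega$, let
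\begin{equation}\label{eq:kernel}
g^z_\Delta(\omega)=\frac{\int g(\eta\cup\omega_{\Delta^c})\,z^{N(\eta)}e^{-\beta H_\Delta(\eta\cup\omega_{\Delta^c})}\,\Pi^1_\Delta(\dd\eta)}{\int z^{N(\eta)}e^{-\beta H_\Delta(\eta\cup\omega_{\Delta^c})}\,\Pi^1_\Delta(\dd\eta)}.
\end{equation}
The set $\Gcal(H,z,\beta)$ of Gibbs measures consists of the stationary probability measures $\P$ that satisfy the DLR equations $\int g\,\dd\P=\int g^z_\Delta\,\dd\P$ for all such $\Delta$ and $g$. The intensity of $\P$ is $\rho(\P)=\int N_{[0,1]^d}\,\dd\P$. With $\Delta_n=[-n,n]^d$, the pressure is
\[
\psi(z,\beta)=\lim_{n\to\infty}\frac1{|\Delta_n|}\ln\int e^{-\beta H}\,\dd\Pi^z_{\Delta_n}.
\]
As in \cite{DRC}, we refer to \cite[Lemma~1]{DereudreVP} for the existence of this limit, which is finite by \ref{H1} and \ref{H2}.

The quantity $\Xi_\Delta(z)=e^{z|\Delta|}\int e^{-\beta H}\dd\Pi^z_\Delta$ is a power series in $z$ with constant term $1$. Its coefficients are non-negative and increase with $\Delta$. Hence
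\begin{equation}\label{eq:Psi}
\Psi(z):=\delta^d\big(z+\psi(z,\beta)\big)=\lim_{n\to\infty}\frac{\ln\Xi_{\widehat\Lambda_n}(z)}{|\Lambda_n|},
\end{equation}
and $\Psi$ is a convex function of $\ln z$. In particular it is continuous and has one-sided derivatives.

\subsection{Contours}

Let $\omega\in\Omega_f$. A site $i$ is correct if $\sigma(\omega,\cdot)$ is constant on $\{j:\delta\|i-j\|\le2L\}$. By \ref{E5}, $U_i(\omega)=0$ at correct sites. The supports $\overline\gamma$ of the contours of $\omega$ are the connected components of the set of non-correct sites.

We take $\delta\le2L$, so that two neighbours with different spins are non-correct. This convention and the condition $d\ge2$ are implicit in \cite{DRC}, and the theorem is false without them. If $2L<\delta$ there are no contours and $H=0$ satisfies all the hypotheses; if $d=1$ the Widom--Rowlinson model has no transition.

\section{Results}\label{sec:results}

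For $\beta>0$, define
\[
z_\beta^\pm=\frac{e^{\beta\be}}{\delta^d}\ln\big(1+e^{\beta\be_0\pm2}\big),
\qquad
h(z)=\ln\Big(\exp\big(z\delta^de^{-\beta\be}\big)-1\Big)-\beta\be_0 .
\]
The function $h$ is increasing and $h(z_\beta^\pm)=\pm2$. The following statement is Theorem~1 of \cite{DRC}.

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H5} and \ref{E1}--\ref{E5}. Assume also the Peierls condition: for some $\be_+>0$, every $\omega\in\Omega_f$ and every contour of $\omega$ satisfy
\begin{equation}\label{eq:peierls}
\sum_{i\in\overline\gamma}U_i(\omega)\ge\be_+|\overline\gamma|.
\end{equation}
Then there is $\beta_c>0$ such that, for each $\beta\ge\beta_c$, some $z_\beta^c\in(z_\beta^-,z_\beta^+)$ satisfies
\begin{equation}\label{eq:jump}
\frac{\partial\psi}{\partial z^+}(z_\beta^c,\beta)>\frac{\partial\psi}{\partial z^-}(z_\beta^c,\beta).
\end{equation}
Moreover, at $z=z_\beta^c$ there exist $\P^+,\P^-\in\Gcal(H,z,\beta)$ with
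\begin{equation}\label{eq:intensities}
\rho(\P^\pm)=z+z\,\frac{\partial\psi}{\partial z^\pm}(z,\beta).
\end{equation}
\end{theorem}

The proof also gives $h(z_\beta^c)=O(e^{-c\beta})$ for some $c>0$. When $\be=0$ and $\be_0>0$, the critical activity is therefore exponentially close to $\beta\be_0/\delta^d$. This is the localisation stated for the Quermass and diluted pairwise interactions in \cite{DRCQuermass,DRC}. We do not revisit the verification of \eqref{eq:peierls} for these models. The method of \cite{DRC} shows in addition that $\psi$ is differentiable elsewhere in $(z_\beta^-,z_\beta^+)$. This is not part of the theorem, and we do not prove it.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{sec:gibbs} proves \eqref{eq:intensities}, which holds at every activity. Section~\ref{sec:polymer} writes the partition functions as sums over external droplets. The main argument is in Section~\ref{sec:optimal}, and Section~\ref{sec:end} deduces \eqref{eq:jump}.

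\subsection{Existence of Gibbs point processes with prescribed intensities}\label{sec:gibbs}

We follow the standard construction \cite[Section~2]{minicours}, letting the activity vary with the volume. Given a law $\nu$ on configurations in $\Delta_n$, let $\tilde\nu$ be the stationary law obtained by placing independent copies of $\nu$ in the boxes $\Delta_n+2nj$, $j\in\Z^d$, and translating by a uniform vector of $\Delta_n$. We use the compactness of the level sets of the specific entropy \cite[Proposition~2.6]{GZ} in its usual form.

\begin{quote}
If $\nu_k$ has relative entropy $O(|\Delta_{n_k}|)$ with respect to $\Pi^1_{\Delta_{n_k}}$, there is a stationary $\P$ such that, along a subsequence, $\int g\,\dd\tilde\nu_k\to\int g\,\dd\P$ for every measurable $g$ satisfying $g(\omega)=g(\omega_\Delta)$ and $|g|\le C(1+N_\Delta)$ for some bounded $\Delta$ and some $C$.
\end{quote}

\begin{proposition}\label{prop:gibbs}
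For all $z,\beta>0$ there exist $\P^\pm\in\Gcal(H,z,\beta)$ satisfying \eqref{eq:intensities}.
\end{proposition}

\begin{proof}
Take points of differentiability $z_k$ of $\psi(\cdot,\beta)$ that decrease to $z$ for $\P^+$, or increase to $z$ for $\P^-$. Let
\[
\nu_k=\Xi_{\Delta_{n_k}}(z_k)^{-1}\,e^{|\Delta_{n_k}|}\,z_k^N\,e^{-\beta H}\,\Pi^1_{\Delta_{n_k}}
\]
be the finite-volume Gibbs measure. Then $\rho(\tilde\nu_k)$ is the derivative of $|\Delta_{n_k}|^{-1}\ln\Xi_{\Delta_{n_k}}$ with respect to $\ln z$, taken at $z_k$. By convexity, it tends to the right-hand side of \eqref{eq:intensities} if $n_k\to\infty$ fast enough. By \ref{H1} and $\Xi\ge1$, the relative entropy of $\nu_k$ is at most $|\Delta_{n_k}|\big(1+(\beta C_s+\ln z_k)\rho(\tilde\nu_k)\big)$. So a subsequence of $(\tilde\nu_k)$ converges to a stationary $\P^\pm$ with the required intensity.

It suffices to check the DLR equations for bounded local $g$. By \ref{E2}, $H_\Delta(\omega)$ is the sum of $E_i(\omega)-E_i(\omega_{\Delta^c})$ over the finitely many $i$ such that $T_i\oplus B(0,r)$ meets $\Delta$. Choose a bounded $\Delta'$ that contains these sets and such that $g$ depends only on $\omega_{\Delta'}$. In the construction of $\tilde\nu_k$, the set $\Delta'$ lies in a single box with probability tending to $1$. Since $\nu_k$ satisfies the DLR equations at activity $z_k$ inside its box, \ref{H4} gives $\int(g-g^{z_k}_\Delta)\,\dd\tilde\nu_k\to0$.

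If $N_{\Delta'}(\omega)\le m$, then \ref{E3} and \ref{E4} give $H_\Delta(\eta\cup\omega_{\Delta^c})\ge-C_m(1+N(\eta))$. The denominator in \eqref{eq:kernel} is at least $e^{-|\Delta|}$. By dominated convergence, $g^{z_k}_\Delta\to g^z_\Delta$ uniformly on $\{N_{\Delta'}\le m\}$. As $\sup_k\tilde\nu_k(N_{\Delta'}>m)=O(1/m)$, we obtain $\int(g-g^z_\Delta)\,\dd\tilde\nu_k\to0$. The function $g-g^z_\Delta$ is bounded and local, so its integral under $\P^\pm$ vanishes.
\end{proof}

\subsection{Polymer development}\label{sec:polymer}

Fix an integer $\ell\ge\max(2L,r+\delta)/\delta$, and call the sets $Q_i=i+\Lambda_\ell$ \emph{cubes}. Then $U_i$ depends only on the configuration in $\widehat Q_i$. If the spin is constant on $Q_i$, then $i$ is correct and $U_i=0$.

A set $A\subset\Z^d$ \emph{cuts} a cube if this cube meets both $A$ and $A^c$, that is, if it contains an edge of $\partial A$. The \emph{collar} $K_A$ is the union of the cubes cut by $A$. It contains both endpoints of every edge of $\partial A$. We put
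\[
A^+=A\cup K_A=A\oplus\Lambda_{2\ell},\qquad A^-=A\setminus K_A,\qquad U_A=\sum_{i:\,A\text{ cuts }Q_i}U_i .
\]
Note that $U_A$ depends only on the configuration in $\widehat K_A$. Say that two cubes are linked if they intersect. A \emph{droplet} is a finite non-empty set whose cut cubes form a connected family for this relation. Droplets are \emph{compatible} if their collars are pairwise disjoint.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}[(i)]
\item Every finite $S\subset\Z^d$ is the symmetric difference of a unique finite family of compatible droplets, called the droplets of $S$. A cube is cut by $S$ if and only if it is cut by one of them, and $S\subset\Lambda_n$ if and only if they all lie in $\Lambda_n$.
\item Two droplets $A,B$ are compatible if and only if $A^+\cap B^+=\emptyset$, or $A^+\subset B^-$, or $B^+\subset A^-$.
\item For a droplet $A$, the set $A^+$ is connected and $|A^+|\le|K_A|^d$. Up to translation, at most $(8d^2)^k$ droplets have $|K_A|=k$.
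\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split the cubes cut by $S$ into connected classes, and let $D$ be the set of edges of $\partial S$ contained in the cubes of one class. A unit square with an edge in $D$ lies in a cube of that class. Its edges in $D$ are therefore its edges in $\partial S$, and their number is even. Unit squares generate the cycles of $\Z^d$, so every closed path uses $D$ an even number of times. Hence $D=\partial A$ for a set $A$ that is unique up to complement. The complement of a box is connected because $d\ge2$, so we may take $A$ finite; for the same reason $A\subset\Lambda_n$ if $S\subset\Lambda_n$.

The cubes cut by $A$ are those of the class. The classes thus give compatible droplets. Their symmetric difference is finite with boundary $\partial S$, so it equals $S$. Conversely, if $S$ is the symmetric difference of compatible droplets, then $\partial S$ is the disjoint union of their boundaries, and the construction returns these droplets.

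(ii) Each of the three conditions makes the collars disjoint. Conversely, suppose $K_A\cap K_B=\emptyset$. The set $K_B$ is connected and contains no edge of $\partial A$, so it misses some $X\in\{A,A^c\}$. Likewise $K_A$ misses some $Y\in\{B,B^c\}$. An edge leaving $X\cap Y$ would belong to $\partial A\cup\partial B$, and so would start in $K_A\cup K_B$, which is impossible. Since $X\cap Y\neq\Z^d$, this forces $X\cap Y=\emptyset$. So $X\cup K_A\in\{A^+,(A^-)^c\}$ and $Y\cup K_B\in\{B^+,(B^-)^c\}$ are disjoint. They cannot both have finite complement, which leaves the three stated cases.

(iii) A half-line parallel to an axis and starting in $A$ reaches the connected set $K_A$ before it leaves $A$. So $A^+$ is connected and lies in the smallest rectangular box containing $K_A$, which has at most $|K_A|^d$ sites. Walking around a spanning tree shows that there are at most $(2d)^{2k}$ connected sets of size $k$ up to translation. Finally, $K_A$ and its subset $K_A\cap A$ determine $\partial A$, hence $A$.
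\end{proof}

Let $\Omega^\sharp(A)$ be the set of configurations in $\widehat K_A$ with spin $\sharp^*$ on $K_A\cap A$ and spin $\sharp$ on $K_A\setminus A$. The Peierls condition enters only through the next lemma.

\begin{lemma}\label{lem:energy}
Let $\kappa=\be_+(4\ell+1)^{-d}$. For every droplet $A$, we have $U_A\ge\kappa|K_A|$ on $\Omega^\sharp(A)$.
\end{lemma}

\begin{proof}
Add points outside $\widehat K_A$ so that the set of occupied sites becomes $A$ if $\sharp=0$, and $\Lambda_m\setminus A$ with $m$ large if $\sharp=1$. Let $G$ be the set of non-correct sites $i$ such that $A$ cuts $Q_i$. Any other non-correct site is near the boundary of $\Lambda_m$, so $G$ is a union of supports of contours. Thus $U_A=\sum_{i\in G}U_i\ge\be_+|G|$. The set $G$ contains the endpoints of the edges of $\partial A$, and each site of $K_A$ shares a cube with such an endpoint. Hence $|K_A|\le(4\ell+1)^d|G|$.
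\end{proof}

We now define the partition functions, writing $h=h(z)$. The measure $\mu_i=e^{z\delta^d-\beta\overline E_i}\,\Pi^z_{T_i}$ gives mass $1$ to spin $0$ and mass $e^h$ to spin $1$. For finite $\Lambda$, let $\mu_\Lambda=\bigotimes_{i\in\Lambda}\mu_i$, and let $\Dcal(\Lambda)$ be the set of droplets $A$ with $A^+\subset\Lambda$. For a configuration $\omega$ in $\widehat\Lambda$, let $\Acal^\sharp(\omega)$ be the family of droplets of $\{i\in\Lambda:\sigma(\omega,i)\ne\sharp\}$. We set $Z^\sharp_\emptyset=1$ and
\begin{equation}\label{eq:Z}
Z^\sharp_\Lambda=\int\1_{\{\Acal^\sharp(\omega)\subset\Dcal(\Lambda)\}}\prod_{A\in\Acal^\sharp(\omega)}e^{-\beta U_A(\omega)}\,\mu_\Lambda(\dd\omega),
\qquad
I^\sharp_A=\int_{\Omega^\sharp(A)}e^{-\beta U_A}\,\dd\mu_{K_A}.
\end{equation}
Let $\P^\sharp_\Lambda$ be the probability measure obtained by normalising the first integral, and $\E^\sharp_\Lambda$ its expectation. By Lemma~\ref{lem:energy} the first integrand is at most $1$, and it equals $1$ when all spins are $\sharp$. This and the same lemma give
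\begin{equation}\label{eq:apriori}
e^{\sharp h|\Lambda|}\le Z^\sharp_\Lambda\le(1+e^h)^{|\Lambda|},\qquad 0<I^\sharp_A\le e^{(|h|-\beta\kappa)|K_A|}.
\end{equation}
Like $\Xi_\Delta$, the function $Z^\sharp_\Lambda$ is a power series in $z$ with non-negative coefficients. So $\ln Z^\sharp_\Lambda$ is non-decreasing and convex in $\ln z$, with derivative $\E^\sharp_\Lambda(N)$.

For a droplet $A$ and a finite set $\Fcal$ of droplets, put
\[
w^\sharp_A=e^{-\sharp h|A^+|}\,I^\sharp_A\,Z^{\sharp^*}_{A^-},
\qquad
\Phi^\sharp(\Fcal)=\sum_{\Gamma}\prod_{A\in\Gamma}w^\sharp_A ,
\]
where the sum is over the families $\Gamma\subset\Fcal$ whose sets $A^+$ are pairwise disjoint. The weights are positive and translation invariant. A member of $\Acal^\sharp(\omega)$ is \emph{external} if it is contained in no other member.

\begin{proposition}\label{prop:polymer}
We have $Z^\sharp_\Lambda=e^{\sharp h|\Lambda|}\Phi^\sharp(\Dcal(\Lambda))$. Under $\P^\sharp_\Lambda$, the family $\Gamma$ of external droplets has law proportional to the terms of $\Phi^\sharp(\Dcal(\Lambda))$. In particular, for $A\in\Dcal(\Lambda)$,
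\begin{equation}\label{eq:pA}
p_A:=\P^\sharp_\Lambda(A\in\Gamma)=I^\sharp_A\,\frac{Z^{\sharp^*}_{A^-}\,Z^\sharp_{\Lambda\setminus A^+}}{Z^\sharp_\Lambda}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:geometry}(ii), a compatible family in $\Dcal(\Lambda)$ consists of external droplets $A$ with disjoint sets $A^+$ and, for each of them, an arbitrary compatible family in $\Dcal(A^-)$. Once the external droplets are fixed, the first integral in \eqref{eq:Z} factorises. Each $K_A$ contributes $I^\sharp_A$, each $A^-$ contributes $Z^{\sharp^*}_{A^-}$, and each remaining site contributes $e^{\sharp h}$. This proves the first two claims. They give $p_A=w^\sharp_A\,\Phi^\sharp(\Dcal(\Lambda\setminus A^+))/\Phi^\sharp(\Dcal(\Lambda))$, which is \eqref{eq:pA}.
\end{proof}

\begin{lemma}\label{lem:pressure}
We have $\lim_n|\Lambda_n|^{-1}\ln Z^0_{\Lambda_n}=\Psi(z)$ and $\limsup_n|\Lambda_n|^{-1}\ln Z^1_{\Lambda_n}\le\Psi(z)$.
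\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geometry}(i), the configurations counted in $Z^0_{\Lambda_{n+2\ell}}$ are those contained in $\widehat\Lambda_n$, and they satisfy $H=\sum_i\overline E_i+\sum_{A\in\Acal^0}U_A$. So $Z^0_{\Lambda_{n+2\ell}}=\Xi_{\widehat\Lambda_n}$, and \eqref{eq:Psi} gives the first claim.

The box $A=\Lambda_{n+2\ell}$ is a droplet with $A^-=\Lambda_n$ and $A^+=\Lambda_{n+4\ell}$, so $Z^0_{\Lambda_{n+4\ell}}\ge I^0_A\,Z^1_{\Lambda_n}$. Restrict $I^0_A$ to configurations with one point in each occupied tile. By \ref{E4}, each $U_i$ is then at most a constant, whence $\ln I^0_A\ge-O(n^{d-1})$.
\end{proof}

\subsection{Optimal volumes}\label{sec:optimal}

From now on $z$ lies in $J=[z_\beta^-,z_\beta^+]$, so that $|h|\le2$. Put
\[
\tau=\beta\kappa-2d-3,\qquad b_A=5|A^+|\,e^{-\tau|K_A|/2},\qquad\varepsilon=\sum_{\text{droplets }A:\ 0\in A^+}b_A .
\]
By Lemma~\ref{lem:geometry}(iii), $\varepsilon\le\sum_{k\ge1}5k^{2d}(8d^2)^ke^{-\tau k/2}=O(e^{-\beta\kappa/2})$. We take $\beta$ so large that $\varepsilon\le1/3$. By translation invariance, every finite $\Lambda$ satisfies
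\begin{equation}\label{eq:sum}
\sum_{A\in\Dcal(\Lambda)}b_A|A^+|\le\varepsilon|\Lambda|.
\end{equation}

Let $n$ be so large that $|\partial\Lambda_n|\le\varepsilon|\Lambda_n|$, and define
\[
f^\sharp_\Lambda(z)=\frac{\ln Z^\sharp_\Lambda-|\partial\Lambda|}{|\Lambda|},
\qquad
F_n(z)=\max\big\{f^\sharp_\Lambda(z):\ \sharp\in\{0,1\},\ \emptyset\ne\Lambda\subset\Lambda_n\big\}.
\]
A pair $(\sharp,\Lambda)$ that attains this maximum is \emph{optimal} at $z$. Taking $\Lambda=\Lambda_n$ in \eqref{eq:apriori} gives
\begin{equation}\label{eq:Flower}
F_n(z)\ge\max(0,h)-\varepsilon .
\end{equation}

\begin{proposition}\label{prop:peierls}
If $(\sharp,\Lambda)$ is optimal at $z$, then $p_A\le e^{-\tau|K_A|}$ for every $A\in\Dcal(\Lambda)$.
\end{proposition}

\begin{proof}
By definition, $Z^0_S$ and $Z^1_S$ are at most $e^{F_n|S|+|\partial S|}$ for every $S\subset\Lambda_n$, while $Z^\sharp_\Lambda=e^{F_n|\Lambda|+|\partial\Lambda|}$. The sets $A^-$, $K_A$ and $\Lambda\setminus A^+$ partition $\Lambda$, so \eqref{eq:pA} gives
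\[
p_A\le I^\sharp_A\exp\Big(-F_n|K_A|+|\partial(A^-)|+|\partial(\Lambda\setminus A^+)|-|\partial\Lambda|\Big).
\]
No edge joins $A^-$ to $\Lambda\setminus A^+$. The boundaries of these two sets are thus disjoint, and each of their edges belongs to $\partial\Lambda$ or touches $K_A$. Since $F_n\ge-1$, the exponent is at most $(1+2d)|K_A|$. We conclude with \eqref{eq:apriori}.
\end{proof}

We know nothing about the shape of an optimal volume. The next proposition compares it with the infinite system nonetheless.

\begin{proposition}\label{prop:upper}
If $(\sharp,\Lambda)$ is optimal at $z$, then $F_n(z)\le\sharp h+\varepsilon$ and $F_n(z)\le\Psi(z)$.
\end{proposition}

\begin{proof}
We first share $\ln\Phi^\sharp(\Dcal(\Lambda))$ among the droplets. Choose a total order $\prec$ on $\Dcal(\Lambda)$, let $\xi_A=\1_{\{A\in\Gamma\}}$, and write $\Ent$ for the Shannon entropy under $\P^\sharp_\Lambda$. Put
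\[
a_A=\Ent\big(\xi_A\mid(\xi_B)_{B\prec A}\big)+p_A\ln w^\sharp_A .
\]
For every $\Fcal\subset\Dcal(\Lambda)$ we have
\begin{equation}\label{eq:share}
\sum_{A\in\Fcal}a_A\le\Ent(\Gamma\cap\Fcal)+\E^\sharp_\Lambda\Big(\ln\prod_{A\in\Gamma\cap\Fcal}w^\sharp_A\Big)\le\ln\Phi^\sharp(\Fcal).
\end{equation}
The first inequality follows from the chain rule, since conditioning reduces entropy. The second is Jensen's inequality $\sum_jq_j\ln(v_j/q_j)\le\ln\sum_jv_j$, valid for a probability vector $q$ and positive numbers $v_j$. When $\Fcal=\Dcal(\Lambda)$ both are equalities, by Proposition~\ref{prop:polymer}. Hence
\begin{equation}\label{eq:exact}
F_n(z)=\sharp h+\sum_{A\in\Dcal(\Lambda)}\frac{a_A}{|\Lambda|}-\frac{|\partial\Lambda|}{|\Lambda|}.
\end{equation}
A Bernoulli variable of mean $p$ has entropy at most $p\ln(1/p)+p\le2\sqrt p$. Also $w^\sharp_A\le e^{-\sharp h|A^+|}Z^\sharp_{A^+}\le e^{3|A^+|}$, by Proposition~\ref{prop:polymer} and \eqref{eq:apriori}. So Proposition~\ref{prop:peierls} gives
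\begin{equation}\label{eq:ab}
a_A\le2\sqrt{p_A}+3p_A|A^+|\le b_A .
\end{equation}
The first claim follows from \eqref{eq:exact}, \eqref{eq:ab} and \eqref{eq:sum}.

We now cover space with translates of $\Lambda$. For $A\in\Dcal(\Lambda)$, let $m_A=|\bigcup_{i\in A^+}(i-\Lambda)|$ be the number of $y\in\Z^d$ such that $\Lambda+y$ meets $A^+$. If $i$ and $j$ are neighbours, then $|(j-\Lambda)\setminus(i-\Lambda)|\le|\partial\Lambda|$. Since $A^+$ is connected, it follows that
\begin{equation}\label{eq:mA}
|\Lambda|\le m_A\le|\Lambda|+|A^+|\,|\partial\Lambda|.
\end{equation}
Let $(u_x)_{x\in\Z^d}$ be independent and uniform on $[0,1]$. Let $\Fcal_x$ be the set of $A\in\Dcal(\Lambda)$ such that $u_x<u_y$ for every $y\ne x$ for which $\Lambda+y$ meets $A^++x$. This asks $u_x$ to be the smallest of $m_A$ variables, so $A\in\Fcal_x$ with probability $1/m_A$.

If $x\ne y$, $A\in\Fcal_x$ and $B\in\Fcal_y$, then $A^++x$ and $B^++y$ are disjoint, for otherwise $u_x<u_y<u_x$. The weights being positive and translation invariant, we get for every $k$
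\[
\Phi^\sharp(\Dcal(\Lambda_{n+k}))\ge\prod_{x\in\Lambda_k}\Phi^\sharp(\Fcal_x).
\]
Take logarithms, apply \eqref{eq:share} to each $\Fcal_x$, and average over $(u_x)$. Then divide by $|\Lambda_k|$ and let $k\to\infty$. By Proposition~\ref{prop:polymer} and Lemma~\ref{lem:pressure},
\[
\Psi(z)\ge\sharp h+\sum_{A\in\Dcal(\Lambda)}\frac{a_A}{m_A}.
\]
Subtracting this from \eqref{eq:exact}, and using \eqref{eq:ab}, \eqref{eq:mA} and \eqref{eq:sum}, we obtain
\[
F_n(z)-\Psi(z)+\frac{|\partial\Lambda|}{|\Lambda|}
\le\sum_{A\in\Dcal(\Lambda)}a_A\Big(\frac1{|\Lambda|}-\frac1{m_A}\Big)
\le\frac{|\partial\Lambda|}{|\Lambda|^2}\sum_{A\in\Dcal(\Lambda)}b_A|A^+|
\le\varepsilon\,\frac{|\partial\Lambda|}{|\Lambda|}.
\]
Since $\varepsilon\le1$, the second claim follows.
\end{proof}

It remains to see that the two kinds of optimal pair have different particle densities.

\begin{lemma}\label{lem:density}
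For $\beta$ large enough, independently of $n$ and $z\in J$, an optimal pair $(\sharp,\Lambda)$ satisfies $\E^1_\Lambda(N)\ge\frac23|\Lambda|$ if $\sharp=1$, and $\E^0_\Lambda(N)\le\frac13|\Lambda|$ if $\sharp=0$.
\end{lemma}

\begin{proof}
Let $W$ be the number of sites of $\Lambda$ with spin $\sharp^*$. Each of them lies in an external droplet, and $p_A\le b_A$. So \eqref{eq:sum} gives $\E^\sharp_\Lambda(W)\le\varepsilon|\Lambda|$. If $\sharp=1$, then $N\ge|\Lambda|-W$ and we are done.

Let $\sharp=0$, and put $t=h(2z_\beta^+)+2=4+\ln(2+e^{\beta\be_0+2})$. Multiplying $\mu_\Lambda$ by $2^N$ doubles the activity. The integrand defining $Z^0_\Lambda$ is at most $1$, and $Z^0_\Lambda\ge1$. Therefore
\[
\E^0_\Lambda\big(2^Ne^{-tW}\big)\le\big(1+e^{h(2z)-t}\big)^{|\Lambda|}\le\exp\big(e^{-2}|\Lambda|\big).
\]
By Jensen's inequality, $\E^0_\Lambda(N)\ln2\le(e^{-2}+t\varepsilon)|\Lambda|$. This suffices, because $e^{-2}<\frac15\ln2$ and $t\varepsilon=O(\beta e^{-\beta\kappa/2})$.
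\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Choose $\beta_c$ so that $\varepsilon\le1/3$ and Lemma~\ref{lem:density} holds for all $\beta\ge\beta_c$, and fix such a $\beta$. For $n$ large, let $J^\sharp_n$ be the set of $z\in J$ at which some pair $(\sharp,\Lambda)$ is optimal. The sets $J^0_n$ and $J^1_n$ cover $J$. They are closed, since the maximum is taken over finitely many continuous functions.

By \eqref{eq:Flower} and Proposition~\ref{prop:upper}, we have $h\le2\varepsilon$ on $J^0_n$ and $h\ge-2\varepsilon$ on $J^1_n$. Hence $z_\beta^-\in J^0_n$ and $z_\beta^+\in J^1_n$. As $J$ is connected, there exists $z_n\in J^0_n\cap J^1_n$, and $|h(z_n)|\le2\varepsilon$. Along a subsequence, $z_n$ converges to a point $z_\beta^c$ with $|h(z_\beta^c)|\le2\varepsilon<2$. In particular $z_\beta^c\in(z_\beta^-,z_\beta^+)$.

Let $(\sharp,\Lambda)$ be optimal at $z_n$. By Proposition~\ref{prop:upper}, $\Psi\ge F_n$ on the whole of $J$. By convexity in $\ln z$, for all $z\in J$,
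\[
\Psi(z)\ge f^\sharp_\Lambda(z)\ge F_n(z_n)+\frac{\E^\sharp_\Lambda(N)}{|\Lambda|}\,\ln\frac z{z_n},
\]
where the expectation is taken at activity $z_n$. We use a pair with $\sharp=1$ when $z\ge z_n$, and a pair with $\sharp=0$ when $z\le z_n$. Lemma~\ref{lem:density} gives
\begin{equation}\label{eq:corner}
\Psi(z)\ge F_n(z_n)+\max\Big(\frac13\ln\frac z{z_n},\ \frac23\ln\frac z{z_n}\Big),\qquad z\in J.
\end{equation}

If $0<z'<z_\beta^c$, then eventually $F_n(z_n)\ge f^0_{\Lambda_n}(z_n)\ge f^0_{\Lambda_n}(z')$, and the last term tends to $\Psi(z')$ by Lemma~\ref{lem:pressure}. Since $\Psi$ is continuous, $\liminf F_n(z_n)\ge\Psi(z_\beta^c)$ along the subsequence. Passing to the limit in \eqref{eq:corner}, we find
\[
\Psi(z)-\Psi(z_\beta^c)\ge\max\Big(\frac13\ln\frac z{z_\beta^c},\ \frac23\ln\frac z{z_\beta^c}\Big),\qquad z\in J.
\]
Consequently
\[
z_\beta^c\,\frac{\partial\Psi}{\partial z^-}(z_\beta^c)\le\frac13<\frac23\le z_\beta^c\,\frac{\partial\Psi}{\partial z^+}(z_\beta^c).
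\]
By \eqref{eq:Psi} this proves \eqref{eq:jump}, and Proposition~\ref{prop:gibbs} provides the measures $\P^\pm$. \qed

\begin{thebibliography}{99}

\bibitem{BHW} A.~Barg, Q.~He and G.~Wang. A general framework for crystallization in maximal hard-core models. arXiv:2610.11042, 2026.

\bibitem{BK} M.~Biskup and R.~Koteck\'y. Forbidden gap argument for phase transitions proved by means of chessboard estimates. \emph{Comm. Math. Phys.} 264:631--656, 2006.

\bibitem{CHP} S.~Cannon, T.~Helmuth and W.~Perkins. Pirogov--Sinai theory beyond lattices. arXiv:2411.07809, 2024.

\bibitem{CCK} J.~T.~Chayes, L.~Chayes and R.~Koteck\'y. The analysis of the Widom--Rowlinson model by stochastic geometric methods. \emph{Comm. Math. Phys.} 172:551--569, 1995.

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43:23--37, 1986.

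\bibitem{DereudreVP} D.~Dereudre. Variational principle for Gibbs point processes with finite range interaction. \emph{Electron. Commun. Probab.} 21, 2016.

\bibitem{minicours} D.~Dereudre. Introduction to the theory of Gibbs point processes. In \emph{Stochastic Geometry}, Lecture Notes in Math. 2237. Springer, 2019. arXiv:1701.08105.

\bibitem{DRCQuermass} D.~Dereudre and C.~Renaud-Chan. Liquid-gas phase transition for Gibbs point process with Quermass interaction. arXiv:2309.08338.

\bibitem{DRC} D.~Dereudre and C.~Renaud-Chan. First-order phase transition for Gibbs point processes with saturated interactions. arXiv:2602.11078, 2026.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{GZ} H.-O.~Georgii and H.~Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields} 96:177--204, 1993.

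\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009, 2026.

\bibitem{KS} R.~Koteck\'y and S.~B.~Shlosman. First-order phase transitions in large entropy lattice models. \emph{Comm. Math. Phys.} 83:493--515, 1982.

\bibitem{LMP} J.~L.~Lebowitz, A.~Mazel and E.~Presutti. Liquid--vapor phase transitions for systems with finite-range interactions. \emph{J. Stat. Phys.} 94:955--1025, 1999.

\bibitem{Matheron} G.~Matheron. Sch\'ema bool\'een s\'equentiel de partition al\'eatoire. Technical report, Centre de Morphologie Math\'ematique, \'Ecole des Mines de Paris, 1968.

\bibitem{OpenAI} OpenAI. A radial continuum phase transition with algebraic decay. Preprint, github.com/openai/math, 2026.

\bibitem{PS} S.~A.~Pirogov and Ya.~G.~Sinai. Phase diagrams of classical lattice systems. \emph{Theoret. and Math. Phys.} 25:1185--1192, 1975, and 26:39--49, 1976.

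\bibitem{Presutti} E.~Presutti. \emph{Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics}. Springer, 2009.

\bibitem{RuelleBook} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.

\bibitem{RuelleWR} D.~Ruelle. Existence of a phase transition in a continuous classical system. \emph{Phys. Rev. Lett.} 27:1040--1041, 1971.

\bibitem{WR} B.~Widom and J.~S.~Rowlinson. New model for the study of liquid--vapor phase transitions. \emph{J. Chem. Phys.} 52:1670--1684, 1970.

\bibitem{Zahradnik} M.~Zahradn\'{\i}k. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.} 93:559--581, 1984.

\end{thebibliography}

\end{document}
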